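\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\emsec}[1]{\medskip\noindent\emph{#1}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\imb}{\operatorname{imb}}

\title{\textbf{Orientations of Quadratic Radius that Stay Balanced under Vertex Deletions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orientation of a graph $G$ is \emph{$(k,\varepsilon)$-balanced} if, after any set of fewer than $k$ vertices is deleted, every edge cut has at least a $(1-\varepsilon)/2$ fraction of its edges in each direction. We prove that, for an absolute constant $c$, every $(ck^2/\varepsilon)$-connected graph of radius $r$ has a $(k,\varepsilon)$-balanced orientation of radius at most $2r^2+r$.

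Up to constant factors, one orientation of such a graph thus gives the conclusions of three theorems: the quadratic bound on oriented radius [Chv\'atal and Thomassen, 1978], the weak circular flow theorem [Thomassen, 2012], and the existence of $k$-connected orientations [Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi, 2024]. The last of these guarantees one edge in each direction across a cut after $k-1$ deletions. We obtain almost half of the edges, from connectivity of the same order.

The leading term $2r^2$ is best possible for every $k\ge2$ and $0<\varepsilon<1$, however large the connectivity is. For mixed graphs we show that no function of $r$ suffices, even for $2$-connected orientations. The upper bound is proved by turning the recent strong thin tree theorem [OpenAI, preprint, 2026] into a statement that tolerates vertex deletions.
\end{abstract}

\section{Introduction}

In this article a \emph{graph} is finite, simple and undirected, while a \emph{mixed graph} may have directed edges as well. To \emph{orient} either of them is to give a direction to every undirected edge. Paths must respect the directed edges, and $d(u,v)$ is the least length of a path from $u$ to $v$. The \emph{eccentricity} of $u$ is the largest of the numbers $d(u,v)$ and $d(v,u)$ over all $v$. The \emph{radius} is the least eccentricity of a vertex. An undirected, directed or mixed graph is \emph{$k$-connected} if it has more than $k$ vertices and, whenever fewer than $k$ are deleted, each remaining vertex has a path to every other. A $1$-connected orientation is called \emph{strong}.

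Robbins \cite{robbins} showed that every $2$-edge connected graph has a strong orientation. Three refinements of this theorem concern us.

The first controls distances. Chv\'atal and Thomassen \cite{ct} proved that a $2$-edge connected graph of radius $r$ has an orientation of radius at most $r^2+r$, and that this is sharp. For mixed graphs, Chung, Garey and Tarjan \cite{cgt} obtained $4r^2+4r$. Babu, Benson and Rajendraprasad \cite{bbr} lowered this to $1.5r^2+r+1$.

The second asks that each cut be split almost evenly. Thomassen \cite{t12} proved that high edge connectivity makes this possible, which settled Jaeger's weak circular flow conjecture. By a theorem of Lov\'asz, Thomassen, Wu and Zhang \cite{ltwz}, in a $K$-edge connected graph the two directions can be made to differ by only an $O(1/K)$ fraction of each cut.

The third asks that the orientation survive the failure of vertices. Thomassen \cite{t89} conjectured that every graph of large enough connectivity has a $k$-connected orientation. Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{gjkv} proved this with connectivity $320k^2$. Bai, Bang-Jensen and Yan \cite{bby} reduced the bound to $(8+o(1))k^2$.

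These theorems construct different orientations, and a system of one-way streets should have all three properties. Its routes should be short, it should have about the same capacity in both directions, and closing a few junctions should not upset this balance. To state that such a system exists we need some notation.

A \emph{cut} of a graph $G=(V,E)$ is a partition $(S,X,T)$ of $V$ with $S$ and $T$ nonempty. We think of $X$ as the set of deleted vertices. Let $e(S,T)$ be the number of edges between $S$ and $T$, and $e(X)$ the number of edges with both ends in $X$. If $G$ is $K$-connected and $|X|<K$, then $G-X$ is $(K-|X|)$-edge connected, so
\begin{equation}\label{eq:menger}
e(S,T)\ge K-|X|.
\end{equation}
In an orientation of $G$, the \emph{imbalance} $\imb(S,T)$ is the absolute difference between the number of edges from $S$ to $T$ and the number from $T$ to $S$. For $0<\varepsilon<1$, the orientation is \emph{$(k,\varepsilon)$-balanced} if $\imb(S,T)\le\varepsilon\, e(S,T)$ for every cut with $|X|<k$. Such an orientation of a $k$-connected graph is $k$-connected. An orientation is \emph{smooth} if the in-degree and the out-degree of each vertex differ by at most one.

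\paragraph{Our results.}
There is an absolute constant $c$ such that, for $K\ge2$, every $K$-connected graph of radius $r$ has a smooth orientation of radius at most $2r^2+r$ in which every cut satisfies
\begin{equation}\label{eq:main}
\imb(S,T)\le c\left(\frac{|X|+1}{K}\,e(S,T)+e(X)\right).
\end{equation}
This is proved in Section~\ref{secUpper}. In particular, connectivity $ck^2/\varepsilon$ gives a $(k,\varepsilon)$-balanced orientation of radius at most $2r^2+r$. For graphs of girth at least $2\log_2k$, connectivity $5ck/\varepsilon$ is enough (Section~\ref{secSpecial}).

To our knowledge, two consequences are new even when taken separately. One is that some connectivity depending only on $k$ and $\varepsilon$ forces a $(k,\varepsilon)$-balanced orientation. The other is that some connectivity depending only on $k$ forces a $k$-connected orientation whose radius is bounded in terms of $r$.

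In Section~\ref{secLower} we construct graphs of arbitrarily high connectivity in which every $(2,\varepsilon)$-balanced orientation has radius at least $2r^2-10r+12$. Hence the coefficient of $r^2$ is exactly $2$. We also construct highly connected mixed graphs of radius at most $3$ whose $2$-connected orientations all have arbitrarily large radius. So the quadratic bounds of \cite{cgt,bbr} have no analogue for $2$-connected orientations of mixed graphs.

Two limitations should be stated. We have not been able to remove the term $e(X)$ from \eqref{eq:main}, and this term is the reason that the dependence on $k$ is quadratic. Also, the upper bound uses the strong thin tree theorem, which is at present a preprint \cite{thin,thinalg}. Substituting the earlier theorem of Anari and Oveis Gharan \cite{aog} in the same proof gives the same existence results with $c=(\log\log n)^{O(1)}$ for graphs on $n$ vertices.

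\subsubsection*{Further Literature}

Nash-Williams \cite{nw} proved that every graph has a \emph{well-balanced} orientation, that is, one which retains half of the edge connectivity, rounded down, from each vertex to each other vertex. Berg and Jord\'an \cite{bj} characterised the Eulerian graphs with a $2$-connected orientation. Kir\'aly and Szigeti \cite{ks} showed that an Eulerian graph has an orientation which is well-balanced after the deletion of any one vertex. Our theorem gives an approximate statement of this kind for many deleted vertices, in highly connected graphs that need not be Eulerian.

On the side of distances, the largest oriented diameter of a $2$-edge connected graph of diameter $d$ was recently determined up to an additive constant \cite{ai}. Strong orientations in which prescribed trails must be directed consistently were studied in \cite{ahhr}, and our proof produces an orientation of this type.

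Several of our ingredients are known. The use of thin trees to balance cuts is due to Goddyn \cite{goddyn}. Pairing the vertices of odd degree goes back to \cite{nw}, and growing ears outward from a centre goes back to \cite{ct}. The orderings in Lemma~\ref{orderlemma} are spanning paths of low crossing number in the sense of Chazelle and Welzl \cite{cw}. The main new step is the repeated use of an ordering to build a better one, which removes all dependence on the degrees of the deleted vertices.

\section{Upper Bound}
\label{secUpper}

Throughout this section, $G=(V,E)$ is a $K$-connected graph on $n$ vertices, where $K\ge2$. We pair up the edges at every vertex and orient the resulting closed trails. A closed trail passes from $S$ to $T$ as often as it passes back. It can therefore create imbalance only by making some of these passages through $X$. Algorithm {\sc Reorder} lets us choose the pairs so that this is rare for every cut. Algorithm {\sc Ears} controls the radius by prescribing at most one pair at each vertex. Algorithm {\sc BalancedOrientation} puts the two together.

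We use two known results. For a multigraph $H$ and a set $S$, let $\delta_H(S)$ denote the number of edges of $H$ with exactly one end in $S$.

\begin{theorem}[Strong thin tree theorem \cite{thin,thinalg}]\label{thintree}
There is an absolute constant $C\ge1$ such that every loopless $K$-edge connected multigraph $H$ on at least two vertices has a spanning tree $F$ with $\delta_F(S)\le (C/K)\,\delta_H(S)$ for all $S\subseteq V(H)$. Such a tree can be found in polynomial time.
\end{theorem}

The next lemma is a form of a reduction of Hind and Oellermann \cite{ho}; see also \cite{cs}. Their statement and the short deduction appear in the appendix.

\begin{lemma}\label{treelemma}
Let $N\subseteq V$ with $|N|\ge2$. One can find, in polynomial time, a family of rooted trees whose nodes are labelled by vertices of $G$, with the following properties. Here a \emph{leaf} is a node with no children, and all other nodes are \emph{internal}.
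\begin{enumerate}
\item[(a)] Each vertex of $G$ labels at most one internal node in the whole family.
\item[(b)] Leaves are labelled by vertices of $N$. Each vertex of $N$ labels at most one leaf of each tree, and at most $K$ leaves in all.
\item[(c)] The labels at the two ends of a tree edge form an edge of $G$. Each edge of $G$ arises from at most three tree edges.
\item[(d)] For every partition of $N$ into two nonempty parts, at least $K$ trees have leaf labels in both parts.
\end{enumerate}
\end{lemma}

For a sequence $\pi$ of vertices and a set $S\subseteq V$, let $\ch_\pi(S)$ be the number of consecutive pairs of $\pi$ with exactly one member in $S$. Passing to a subsequence cannot increase this number. Call a cut $(S,X,T)$ \emph{small} if $|X|\le K/(4C)$. By \eqref{eq:menger}, a small cut satisfies
\begin{equation}\label{eq:small}
e(S,T)\ge K/2\ge|X|.
\end{equation}

\subsection*{Algorithm {\sc Reorder}}

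\emsec{Input:} A set $N\subseteq V$ with $|N|\ge2$, trees for $N$ as in Lemma~\ref{treelemma}, and an ordering $\pi$ of $N$.

\emsec{Output:} An ordering $\pi'$ of $N$ such that every small cut $(S,X,T)$ satisfies
\begin{equation}\label{eq:halve}
\ch_{\pi'}(S)\le \frac12\ch_\pi(S)+34C\left(\frac{e(S,T)}{K}+|X\cap N|\right).
\end{equation}

\emsec{Stage $1$.} We order the children of each internal node, working upward from the leaves. Once the subtree below a node $z$ has been ordered, its leaves have a left-to-right order. Let $f(z)$ be the label of the first of them. If $z$ is itself a leaf, then $f(z)$ is its label. The children $z_1,\dots,z_m$ of an internal node are placed so that $f(z_1),\dots,f(z_m)$ is a subsequence of $\pi$. This is possible because these labels are distinct, by (b).

\emsec{Stage $2$.} Form a multigraph $H$ on $N$. For every two consecutive leaves of a tree, put an edge between their labels. Each tree contributes a path through all its leaf labels. Hence $H$ has no loops, and by (d) it is $K$-edge connected.

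\emsec{Stage $3$.} Let $F$ be a spanning tree of $H$ given by Theorem~\ref{thintree}. Output the order $\pi'$ in which a depth first search of $F$ discovers the vertices.

\medskip
To prove \eqref{eq:halve}, fix a small cut $(S,X,T)$. We say that a node lies in $S$, $X$ or $T$ if its label does. A tree edge is \emph{bad} if its lower end lies in $X$, or if one of its ends lies in $S$ and the other in $T$. By (a), (b) and (c), the number $\beta$ of bad edges satisfies
\[
\beta\le |X|+K|X\cap N|+3e(S,T).
\]
Note that an edge is not made bad by having its \emph{upper} end in $X$. There may be any number of such edges, and the ordering in Stage~$1$ deals with them.

The \emph{route} of an edge of $H$ is the tree path between the two leaves that define it. A tree edge lies on at most two routes, because the leaves below it are consecutive. Call an edge of $H$ \emph{dirty} if its route contains a bad edge, and \emph{clean} otherwise. There are at most $2\beta$ dirty edges.

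Let $y$ be an internal node with children $z_1,\dots,z_m$. For $1\le j<m$, let $h_{y,j}$ be the edge of $H$ defined by the last leaf below $z_j$ and the first leaf below $z_{j+1}$. Every edge of $H$ has this form for exactly one pair $(y,j)$.

\emsec{Observation $1$.} Suppose that $h_{y,j}$ is clean. Then no node of its route other than $y$ lies in $X$. The part of the route from $z_j$ downward lies wholly in $S$ or wholly in $T$, and so does the part from $z_{j+1}$ downward. If $y$ does not lie in $X$, then the entire route lies in $S$ or the entire route lies in $T$.

\medskip
Consider a clean edge $h_{y,j}$ with exactly one end in $S$. By Observation~$1$, the node $y$ lies in $X$, one of $z_j,z_{j+1}$ lies in $S$, and the other lies in $T$. By (a), there are at most $|X|$ possible nodes $y$. We count these edges in three groups.
\begin{itemize}
\item At most $|X|$ of them have $j=1$.
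\item At most $2\beta$ of them have $j>1$ and $h_{y,j-1}$ dirty.
\item For the others, both $h_{y,j-1}$ and $h_{y,j}$ are clean. Observation~$1$ for $h_{y,j-1}$ shows that $f(z_j)$ lies in the same part as $z_j$. Observation~$1$ for $h_{y,j}$ shows that $f(z_{j+1})$ lies in the same part as $z_{j+1}$. Thus exactly one of $f(z_j)$ and $f(z_{j+1})$ is in $S$. By Stage~$1$, for each $y$ this happens for at most $\ch_\pi(S)$ values of $j$.
\end{itemize}
Adding the dirty edges and using \eqref{eq:small}, we obtain
\begin{align*}
\delta_H(S)&\le 4\beta+|X|+|X|\ch_\pi(S)\\
&\le 12e(S,T)+5|X|+4K|X\cap N|+|X|\ch_\pi(S)\\
&\le 17\bigl(e(S,T)+K|X\cap N|\bigr)+\frac{K}{4C}\ch_\pi(S).
\end{align*}
The ordering $\pi'$ is a subsequence of a walk that traverses each edge of $F$ twice. Therefore $\ch_{\pi'}(S)\le2\delta_F(S)\le(2C/K)\,\delta_H(S)$, which gives \eqref{eq:halve}.

Now start from any ordering of $N$ and apply {\sc Reorder} $\lceil2\log_2n\rceil$ times. Fix a small cut and put $w=e(S,T)/K+|X\cap N|$. The value of $\ch_\pi(S)$ is initially less than $n$. By \eqref{eq:halve}, its final value is at most $1/n+68Cw$. Since $w\ge1/2$, we have proved the following lemma, which is trivial when $|N|\le1$.

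\begin{lemma}\label{orderlemma}
Every set $N\subseteq V$ has an ordering $\pi$ such that, for every small cut $(S,X,T)$,
\[
\ch_\pi(S)\le69C\left(\frac{e(S,T)}{K}+|X\cap N|\right).
\]
\end{lemma}

We turn to distances. An \emph{ear} is a path with at least one interior vertex, whose two ends are allowed to coincide. It is \emph{consistently oriented} if it is a directed path from one of its ends to the other. The trails will decide which way each ear is oriented, so the bound on the radius must hold for all choices.

\subsection*{Algorithm {\sc Ears}}

\emsec{Input:} The graph $G$ and a vertex $u$ of eccentricity $r$.

\emsec{Output:} A family $\mathcal P$ of edge-disjoint ears such that each vertex is interior to at most one of them. In every orientation of $G$ in which all these ears are consistently oriented, $u$ has eccentricity at most $2r^2+r$.

\medskip
Put $B_r=\{u\}$. For $i=r,r-1,\dots,1$, Phase~$i$ starts with a set $B_i$ such that every vertex is within distance $i$ of $B_i$ in $G$. It has three stages.

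\emsec{Stage $1$.} Each vertex outside $B_i$ chooses a \emph{parent}, which is a neighbour closer to $B_i$. Let $L$ be the set of vertices at distance one from $B_i$. For $x\in L$, let $T_x$ be the tree formed by $x$ and its descendants. These trees partition $V\setminus B_i$. Define a graph $A$ on $L$ by joining distinct vertices $x$ and $y$ when $G$ has an edge between $T_x$ and $T_y$.

\emsec{Stage $2$.} Let $x$ be an isolated vertex of $A$. The edge from $x$ to its parent is not a bridge, so another edge leaves $T_x$. That edge goes to $B_i$, and hence its end in $T_x$ is $x$. These two edges form an ear with interior vertex $x$, which we add to $\mathcal P$.

\emsec{Stage $3$.} A minimal edge cover of the non-isolated vertices of $A$ partitions them into stars with at least two vertices each. Take such a star, with centre $y$ and leaves $x_1,\dots,x_m$.

For each $j$, define a path $W_j$ as follows. It starts at the parent of $x_j$, goes to $x_j$, descends in $T_{x_j}$, and crosses by one edge to $T_y$. It then climbs to $y$ and ends at the parent of $y$. Both ends of $W_j$ are in $B_i$, and its length is at most $2i+1$.

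Let $P_1=W_1$. For $j>1$, let $P_j$ be the initial part of $W_j$ that ends at its first vertex in $T_y$ belonging to one of $P_1,\dots,P_{j-1}$. Such a vertex exists because $y$ is on $P_1$. This vertex is interior to some $P_l$ with $l<j$, and from it onward $W_j$ and $W_l$ coincide. Add $P_1,\dots,P_m$ to $\mathcal P$, and do the same for every star.

\medskip
Let $B_{i-1}$ consist of $B_i$ and all vertices of the new ears. Since $L\subseteq B_{i-1}$, every vertex is within distance $i-1$ of $B_{i-1}$. In particular, $B_0=V$. At the time an ear is added, its interior vertices are different from $u$ and lie on no earlier ear. Hence the ears are edge-disjoint, and no vertex is interior to two of them.

Suppose that every ear is consistently oriented. We claim that each $v\in B_{i-1}\setminus B_i$ has a directed path of length at most $4i-1$ to $B_i$. This is clear for the ears of Stage~$2$. Call an ear $P_j$ of Stage~$3$ \emph{forward} if it is directed away from the start of $W_j$, and \emph{backward} otherwise.

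An interior vertex of a backward ear reaches $B_i$ along that ear in at most $2i$ steps. Let $v$ be interior to a forward ear $P_j$. Follow $P_j$ to its end. If that end is interior to another forward ear, follow that ear, and continue in this way. This walk runs along $W_j$. Either it reaches $B_i$ within $2i$ steps, or it reaches an interior vertex of a backward ear within $2i-1$ steps. The claim follows.

Applying the claim to the reversed orientation gives a directed path of length at most $4i-1$ from $B_i$ to $v$. Thus the eccentricity of $u$ is at most $\sum_{i=1}^r(4i-1)=2r^2+r$.

\subsection*{Algorithm {\sc BalancedOrientation}}

\emsec{Input:} A $K$-connected graph $G$ of radius $r$, where $K\ge2$.

\emsec{Output:} A smooth orientation of radius at most $2r^2+r$ that satisfies \eqref{eq:main} with $c=211C$.

\begin{enumerate}
\item Run {\sc Ears} from a vertex of eccentricity $r$. At each interior vertex of an ear, pair the two edges of that ear.
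\item For each vertex $x$, let $\pi_x$ be an ordering of its neighbourhood $N(x)$ given by Lemma~\ref{orderlemma}. List the edges at $x$ that are not yet paired at $x$, in the order in which their other ends occur in $\pi_x$. Pair the first with the second, the third with the fourth, and so on. One edge is left over exactly when $x$ has odd degree.
\item Let $\pi_O$ be an ordering of the set $O$ of vertices of odd degree given by Lemma~\ref{orderlemma}. Add a \emph{dummy edge} between the first and second vertices of $\pi_O$, another between the third and fourth, and so on. At each vertex of $O$, pair the dummy edge with the edge left over.
\item Following the pairs decomposes the enlarged multigraph into closed trails. Orient each trail in either of its two directions, and delete the dummy edges.
\end{enumerate}

Each pair consists of one entering edge and one leaving edge. Hence the orientation is smooth and every ear is consistently oriented. So the radius is at most $2r^2+r$.

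It remains to prove \eqref{eq:main} for a cut $(S,X,T)$. If the cut is not small, then the right side of \eqref{eq:main} is at least $e(S,T)$, and there is nothing to prove. Assume that it is small.

Break each closed trail that meets $S\cup T$ at every visit to $S\cup T$. This gives edge-disjoint segments whose interior vertices lie in $X$. As many segments run from $S$ to $T$ as from $T$ to $S$. Among them, the segments consisting of a single edge of $G$ are exactly the edges counted by $e(S,T)$. So $\imb(S,T)$ is at most the number of other segments between $S$ and $T$. Each of these is of one of the following kinds.
\begin{itemize}
\item It is a single dummy edge. There are at most $\ch_{\pi_O}(S)$ such segments.
\item It contains a dummy edge with an end in $X$. There are at most $|X|$ such segments.
\item It contains an edge of $G$ with both ends in $X$. There are at most $e(X)$ such segments.
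\item It consists of two edges of $G$ paired at some $x\in X$. For each $x$, Step~$1$ creates at most one such segment, and Step~$2$ creates at most $\ch_{\pi_x}(S)$.
\end{itemize}
We have $\sum_{x\in X}|X\cap N(x)|=2e(X)$. Thus Lemma~\ref{orderlemma} gives
\begin{align*}
\imb(S,T)&\le \ch_{\pi_O}(S)+2|X|+e(X)+\sum_{x\in X}\ch_{\pi_x}(S)\\
&\le 69C\,\frac{|X|+1}{K}\,e(S,T)+(69C+2)|X|+(138C+1)\,e(X).
\end{align*}
By \eqref{eq:small}, $|X|\le2|X|\,e(S,T)/K$. Since $207C+4\le211C$, inequality \eqref{eq:main} follows. We have obtained our main theorem.

\begin{theorem}\label{main}
Let $c=211C$, where $C$ is the constant of Theorem~\ref{thintree}. For $K\ge2$, every $K$-connected graph of radius $r$ has a smooth orientation of radius at most $2r^2+r$ in which every cut $(S,X,T)$ satisfies
\[
\imb(S,T)\le c\left(\frac{|X|+1}{K}\,e(S,T)+e(X)\right).
\]
\end{theorem}

The construction calls {\sc Reorder} $O(n\log n)$ times and never examines the cuts $(S,X,T)$ individually. It therefore runs in polynomial time.

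\section{Upper Bounds on the Connectivity Needed for Balance}
\label{secSpecial}

Suppose that every set of fewer than $k$ vertices of $G$ spans at most $m$ edges, and that $G$ is $K$-connected with $K\ge c(k+2m)/\varepsilon$. Then $K\ge2k$, so by \eqref{eq:menger} every cut with $|X|<k$ has $e(S,T)\ge K/2$. In the orientation of Theorem~\ref{main}, such a cut satisfies
\[
\imb(S,T)\le\frac{c(k+2m)}{K}\,e(S,T)\le\varepsilon\,e(S,T).
\]
We may always take $m=k(k-1)/2$, which gives the following.

\begin{theorem}\label{balanced}
Let $k\ge1$, $0<\varepsilon<1$ and $K\ge ck^2/\varepsilon$. Every $K$-connected graph of radius $r$ has a smooth $(k,\varepsilon)$-balanced orientation of radius at most $2r^2+r$. In particular, this orientation is $k$-connected.
\end{theorem}

Let $D$ be this orientation and let $|X|<k$. By Menger's theorem, if two vertices are joined by $\lambda$ edge-disjoint paths in $G-X$, then $D-X$ has at least $(1-\varepsilon)\lambda/2$ edge-disjoint directed paths from each to the other. By Hoffman's circulation theorem, $D-X$ carries a circulation whose values all lie between $1$ and $(1+\varepsilon)/(1-\varepsilon)$. So the conclusion of the weak circular flow theorem holds for all the graphs $G-X$ with one common orientation. Finally, if $G$ is Eulerian then so is $D$, because $D$ is smooth.

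Less connectivity is needed when small sets are sparse. If $G$ has no $4$-cycle, we may take $m=k^{3/2}$. If $G$ has girth at least $2\log_2k$, we may take $m=2k$. Indeed, a set of fewer than $k$ vertices spanning more than $2k$ edges contains a subgraph of minimum degree at least $3$, and hence a cycle of length less than $2\log_2k$.

\begin{corollary}
The conclusion of Theorem~\ref{balanced} holds for $K\ge3ck^{3/2}/\varepsilon$ if the graph has no $4$-cycle, and for $K\ge5ck/\varepsilon$ if its girth is at least $2\log_2k$.
\end{corollary}

\section{Lower Bound}
\label{secLower}

We first show that the coefficient of $r^2$ in Theorem~\ref{balanced} cannot be lowered. Fix $K\ge2$, $0<\varepsilon<1$ and an integer $M>2K^2/(1-\varepsilon)$.

A \emph{block} is a clique on $K$ vertices. To \emph{join} two blocks is to add all $K^2$ edges between them. A \emph{rope of length $\ell$} between two blocks is obtained by placing $\ell-1$ new blocks in a row between them and joining consecutive blocks. We define graphs $G_i$, each with a distinguished block called its \emph{base}. Two distinct vertices of the base are marked $a$ and $b$. The graph $G_0$ is a single block. For $i\ge1$, construct $G_i$ as follows.
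\begin{enumerate}
\item Take a base $Q$ with marked vertices $a$ and $b$, and join it to a new block $Q'$.
\item Take new blocks $R_1,\dots,R_M$. Connect each $R_j$ to $Q'$ by a rope of length $2i$, and add one edge from $b$ to a vertex of $R_j$.
\item For each $j$, join $R_j$ to a new block $R_j'$, and take $M$ new copies of $G_{i-1}$. Connect the base of each copy to $R_j'$ by a rope of length $2i$, and add an edge from $a$ to the vertex marked $a$ in that copy.
\end{enumerate}
Let $J_h$ consist of two copies of $G_h$, with their bases and marked vertices identified.

The blocks of $J_h$ are joined in the pattern of a tree, and deleting fewer than $K$ vertices empties no block. Hence $J_h$ is $K$-connected for $h\ge1$. In $G_i$, the end blocks of all the new ropes are within distance $3$ of $a$, so every vertex of these ropes is within distance $i+3$ of $a$. By induction, the same holds for the vertices in the copies of $G_{i-1}$. Thus $J_h$ has radius at most $h+3$.

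Take a $(2,\varepsilon)$-balanced orientation of $J_h$, and consider any of the copies of $G_i$, $i\ge1$, used in the construction. Only its base has neighbours outside the copy.

Consider the cut of $J_h$ with $S=V(G_i)\setminus Q$ and $X=\{a\}$. The edges between $S$ and $T$ are the $M$ edges added at $b$ in Step~$2$ and at most $K^2$ edges between $Q$ and $Q'$. More than $K^2$ of them go in each direction, by the choice of $M$. So both directions occur among those $M$ edges at $b$.

Next fix $j$. Let $X=\emptyset$, and let $S$ consist of $R'_j$ together with the ropes and copies attached to it in Step~$3$. The edges leaving $S$ are $M$ edges to $a$ and $K^2$ edges to $R_j$. So both directions occur among these $M$ edges at $a$.

We claim that $G_i$ contains a vertex $p$ whose directed distance to $Q$ is at least $2i^2+2i$. This is trivial for $i=0$. For $i\ge1$, choose $j$ so that the edge between $b$ and $R_j$ is directed away from $b$. Choose a copy of $G_{i-1}$ attached to $R'_j$ whose edge to $a$ is directed away from $a$. Let $p$ be the vertex of this copy given by induction.

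A directed path from $p$ to $Q$ needs at least $2(i-1)^2+2(i-1)$ steps to reach the base of the copy. After its last visit to the copy, it must run through the rope to $R'_j$, which takes at least $2i$ steps. After its last visit to $R_j\cup R'_j$, it must again run through an entire rope of length $2i$, because the edge to $b$ points the wrong way. The total is at least $2i^2+2i$, as claimed.

The same argument gives a vertex $q$ at directed distance at least $2i^2+2i$ from $Q$. Take $i=h$, with $p$ in one half of $J_h$ and $q$ in the other. Then $d(p,q)\ge2(2h^2+2h)$. No distance exceeds twice the radius, so the orientation has radius at least $2h^2+2h$.

The same graphs show that high connectivity does not prevent quadratic growth even when no balance is required. Take any strong orientation of $J_h$. In each half choose nested copies of $G_h,G_{h-1},\dots,G_0$, and let $p$ and $q$ lie in the two innermost copies. For each $i$ and each half, the chosen copy of $G_{i-1}$ is attached to the rest of the graph by one edge and one rope of length $2i$. A closed walk through $p$ and $q$ both enters and leaves this copy, so it runs through that rope. Hence $d(p,q)+d(q,p)\ge2(h^2+h)$, and the radius is at least $(h^2+h)/2$. Putting $h=r-3$ gives the following theorem.

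\begin{theorem}\label{lower}
For all $K\ge2$, $0<\varepsilon<1$ and $r\ge4$, there is a $K$-connected graph of radius at most $r$ in which every $(2,\varepsilon)$-balanced orientation has radius at least $2r^2-10r+12$, and every strong orientation has radius at least $(r-2)(r-3)/2$.
\end{theorem}

We now turn to mixed graphs. Fix $K\ge2$ and $\ell\ge1$. Take a set $A=\{u,a_1,\dots,a_K\}$, further vertices $v,w_1,\dots,w_K$, and disjoint sets $Z_{i,j}$ of $K$ new vertices each, for $1\le i\le K$ and $1\le j\le 2\ell$. The only undirected edges are $a_iw_i$ for $1\le i\le K$. Add all directed edges
\begin{itemize}
\item between distinct vertices of $A$, in both directions;
\item from $u$ to $v$, and from $v$ to every other vertex outside $A$;
\item from $w_i$ to $Z_{i,1}$, from $Z_{i,j}$ to $Z_{i,j+1}$ for $j<2\ell$, and from each $Z_{i,j}$ to $w_i$;
\item from each vertex of $Z_{i,2\ell}$ to every other vertex.
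\end{itemize}
The vertex $u$ has eccentricity at most $3$. After fewer than $K$ vertices are deleted, every $Z_{i,j}$ is still nonempty and some edge $a_iw_i$ remains. So every remaining vertex reaches some $Z_{i,2\ell}$, and from there all the others. Thus the mixed graph is $K$-connected.

The only directed edge leaving $A$ is $uv$. A $2$-connected orientation must therefore direct some edge from $a_i$ to $w_i$. Every path from this $w_i$ to $u$ then visits all of $Z_{i,1},\dots,Z_{i,2\ell}$, and so the radius exceeds $\ell$.

\begin{theorem}\label{mixed}
For all $K\ge2$ and $\ell\ge1$, there is a $K$-connected mixed graph of radius at most $3$ that has no $2$-connected orientation of radius at most $\ell$.
\end{theorem}

Finally, the factor $|X|/K$ in Theorem~\ref{main} is necessary. Take any orientation of the complete bipartite graph with $K$ vertices on each side, a vertex $v$, and an integer $j\le K/2$. By symmetry, assume that $v$ has at least as many out-neighbours as in-neighbours. Let $S=\{v\}$, and let $X$ consist of $j$ neighbours of $v$, including as many in-neighbours as possible. Then $e(X)=0$ and $\imb(S,T)\ge j\ge(|X|/K)\,e(S,T)$.

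We know of no example in which the term $e(X)$ is needed. Without it, connectivity $O(k/\varepsilon)$ would suffice in Theorem~\ref{balanced}.

\begin{conjecture}
Theorem~\ref{main} remains true, with a larger absolute constant, when the term $e(X)$ is omitted.
\end{conjecture}

\section*{Appendix}

Call a set $W$ of vertices in a multigraph \emph{$K$-element connected} if every two vertices of $W$ are joined by $K$ paths, no two of which share an edge or a vertex outside $W$. This property can be tested by maximum flow computations. Hind and Oellermann proved the following.

\begin{lemma}[\cite{ho}; see also \cite{cs}]\label{holemma}
Suppose that $W$ is $K$-element connected and that an edge has both ends outside $W$. Then $W$ remains $K$-element connected after deleting this edge, or after contracting it.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{treelemma}]
For each $v\in N$, add to $G$ a new vertex $v'$ adjacent to exactly $K$ of the neighbours of $v$ in $G$. Adding a vertex with $K$ neighbours preserves $K$-connectivity. So the independent set $W=\{v'\mid v\in N\}$ is $K$-element connected.

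Apply Lemma~\ref{holemma} repeatedly, discarding loops, until no edge has both ends outside $W$. The remaining vertices outside $W$ correspond to disjoint sets $V_1,\dots,V_m\subseteq V$, each of which induces a connected subgraph of $G$.

Partition $W$ into two nonempty parts and choose a vertex in each. In the reduced multigraph, these two vertices are joined by $K$ paths that share no vertex outside $W$. Each path alternates between $W$ and its complement, so it contains a vertex outside $W$ with neighbours in both parts. Hence at least $K$ of the sets $V_i$ have neighbours in both parts.

For each $V_i$ with a neighbour in $W$, take a spanning tree of $G[V_i]$, root it anywhere, and label each node by itself. For each $v'\in W$ adjacent to $V_i$, choose one neighbour $y\in V_i$ of $v'$, and give $y$ a new child labelled $v$. Then delete every old node that has no new node among its descendants. The leaves are now exactly the new nodes.

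Property (a) holds because the sets $V_i$ are disjoint. Property (b) holds because each $v'$ has degree $K$. For (c), the labels at the ends of a tree edge are adjacent in $G$ by construction. An edge $vy$ of $G$ can occur once between internal nodes, once with a leaf labelled $v$ below the node $y$, and once with a leaf labelled $y$ below the node $v$. Property (d) follows from the statement about partitions of $W$ proved above.
\end{proof}

\end{document}
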